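\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\tria}{\mathcal T}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\identity}{\mathrm{Id}}
\newcommand{\tn}{|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Span}{span}

\title[A C\'ea lemma in the energy norm for parabolic equations]{A C\'ea lemma in the energy norm for parabolic equations, uniformly in the mesh and the P\'eclet number}
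\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct space-time Petrov-Galerkin discretizations of parabolic equations that are quasi-optimal in the energy norm, which contains neither a temporal nor a convective derivative. For convection-diffusion equations in a domain with impermeable walls, the constant is independent of the diffusion parameter and of the mesh. With inflow and outflow boundaries, the same holds in a weighted energy norm. The meshes may be unstructured, locally refined, or changed at every time step, and the diffusion may be rough and nonlinear. The test functions are built from wavelets that are carried by the flow, with a logarithmic overhead in dimension. On time slabs the method is a time marching scheme.
\end{abstract}

\maketitle

\section{Introduction}
A main argument for simultaneous space-time discretizations of parabolic equations is that they can be \emph{quasi-optimal}: their error is bounded by a multiple of the error of best approximation. What such a bound is worth depends on the norm. For the model problem
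\begin{equation}\label{model}
\partial_t u+b\cdot\nabla u-\eps\Delta u=f\quad\text{on }Q:=(0,T)\times\Omega,
\end{equation}
with initial and Dirichlet conditions, the counterpart of C\'ea's lemma for a given finite element space $W^\delta$ reads
\begin{equation}\label{cea}
\tn u-u^\delta\tn\leq C\inf_{w\in W^\delta}\tn u-w\tn,\qquad
\tn w\tn^2:=\|w\|_{L_2(Q)}^2+\eps\|\nabla w\|_{L_2(Q)}^2,
\end{equation}
with $C$ independent of the data, the mesh, and $\eps\in(0,1]$.

The available space-time theory mostly concerns stronger norms. Andreev \cite{And13}, and Stevenson and Westerdiep \cite{SW21a}, proved quasi-optimality in $L_2(H^1_0)\cap H^1(H^{-1})$ for tensor product spaces and for time slabs, respectively. The constant in \cite{SW21a} tends to infinity with the strength of the convection. In \cite{SW21b} this is avoided by passing to the norm induced by the operator, which contains an $\eps$-dependent dual norm of $\partial_tu+b\cdot\nabla u$. Without time slabs, the underlying inf-sup condition cannot be expected to hold for finite element test spaces \cite{GSS26}. Other meshes are covered by the first order system of F\"uhrer and Karkulik \cite{FK21}, and by formulations with half a time derivative \cite{SZ20,DSS25}.

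For the energy norm and $\eps=1$, Tantardini and Veeser \cite{TV16} showed that the spatial Galerkin semi-discretization on a fixed mesh is quasi-optimal precisely when the $L_2$-projector is $H^1$-stable. When the mesh changes in time, Dupont's example \cite[Sect.~4]{Dup82} shows that classical time marching can even fail to converge.

For small $\eps$ there is a second obstruction. The streamline diffusion and discontinuous Galerkin methods lose half an order in $L_2$ \cite{JNP84}, and on general meshes this loss does occur \cite{Pet91,Zho97}; see also the problem surveys \cite{RS15,JKN18}. It has been known since Barrett and Morton \cite{BM84} that best approximations are obtained by testing with solutions of the adjoint equation. Much subsequent work, e.g.~\cite{CDW12,DHSW12,DH13}, rests on approximating such optimal test functions well enough, and the difficulty is to bound the effort that this takes. For pure transport, a fixed enrichment was shown to suffice in \cite{BDS18}, in a norm that also involves the traces on the mesh skeleton. We are not aware of a proof of \eqref{cea} for general meshes with explicit test functions from a space of nearly linear dimension.

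The present work gives such a proof. Let $b$ be solenoidal, in $W^2_\infty$, and tangential to the boundary of a Lipschitz polytope $\Omega$. For every piecewise polynomial space $W^\delta\subset L_2(0,T;H^1_0(\Omega))$ w.r.t.~a partition with $N$ shape regular elements, we construct a square Petrov-Galerkin system whose solution satisfies \eqref{cea} (Theorem~\ref{thm:main}). Its test functions lie in an explicit space of dimension ${\mathcal O}(N(1+|\log h_{\min}|))$. They are obtained from ordinary differential equations only, and they depend on the diffusion and reaction terms only through $\eps$ and the monotonicity and Lipschitz constants. These terms may therefore be nonlinear, with merely measurable coefficients. Planar inflow and outflow boundaries are covered too, with explicit weights in the norm. As consequences we obtain
\begin{itemize}
\item the full order $h^{r+1}$ in $L_2(Q)$ for elements of degree $r$ on unstructured meshes, when $u\in H^{r+1}(Q)$ and $\eps\leq h^2$;
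\item a time marching scheme that is quasi-optimal for arbitrary changes of the spatial mesh, with no lower bound on the time steps and no condition on $L_2$-projectors;
\item an iterative solver whose convergence rate is independent of $\eps$ and the mesh.
\end{itemize}

To obtain the test function that belongs to a trial function, we expand the latter in wavelets that move with the flow, and smooth each coefficient backwards in time at the rate at which diffusion and reaction damp that wavelet. Several ingredients have a history. The smoothing is the resolvent regularization from the theory of monotone evolution equations \cite{Lio69}. Wavelet characterizations of the parabolic spaces were used in \cite{SS09}, and multilevel stabilization of convection in \cite{BCT00}. Test functions that follow the characteristics are the basis of \cite{CRHE90}, and the mixed form of our method resembles the time dependent subscales of \cite{CPGB07}.

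\subsection{Organization}
Sect.~\ref{S2} contains a formulation of an abstract parabolic problem that is coercive in the energy norm, given a frame with suitable properties. In Sect.~\ref{S3} we discretize it, and prove quasi-optimality under one approximation condition. The frame is constructed, and the condition verified, in Sect.~\ref{S4}. The results for convection-diffusion equations are collected in Sect.~\ref{S5}, and Sect.~\ref{S6} states what remains open.

\subsection{Notations}
We write $C\lesssim D$ when $C/D$ is bounded uniformly in $\eps$, $T$, the mesh and the functions involved, and $C\eqsim D$ when also $D\lesssim C$. All spaces are real, and $\cL(E,F)$ is the space of bounded linear operators $E\to F$. The operators $\nabla$ and $\divv$ act on the spatial variables.

\section{A coercive space-time formulation of the parabolic problem}\label{S2}
Let $V\hookrightarrow H\simeq H'\hookrightarrow V'$ be a Gelfand triple of separable Hilbert spaces with pairing $\langle\cdot,\cdot\rangle$. With $I:=(0,T)$, we set
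$$
Y:=L_2(I;V),\quad X:=Y\cap H^1(I;V'),\quad X_T:=\{z\in X\colon z(T)=0\}.
$$
We equip $Y$ with some Hilbertian \emph{energy norm} $\|\cdot\|_Y$ that is equivalent to the canonical one. Let $A_a(t)\in\cL(V,V')$ be skew-symmetric, and bounded and measurable in $t$, and put
$$
D:=\partial_t+A_a\in\cL(X,Y').
$$
Neither the norm of $A_a$ nor the constants in the norm equivalence will enter our estimates. Let $A\colon Y\to Y'$ be a possibly nonlinear mapping such that, for some $\alpha,\beta>0$ and all $w_1,w_2\in Y$,
\begin{equation}\label{mono}
\begin{split}
(A(w_1)-A(w_2))(w_1-w_2)&\geq\alpha\|w_1-w_2\|_Y^2,\\
\|A(w_1)-A(w_2)\|_{Y'}&\leq\beta\|w_1-w_2\|_Y.
\end{split}
\end{equation}
Then for $g\in Y'$ and $u_0\in H$ there is a unique $u\in X$ with
\begin{equation}\label{ivp}
Du+A(u)=g,\qquad u(0)=u_0,
\end{equation}
see \cite[Ch.~32]{Zei90}. Integration by parts shows that
\begin{equation}\label{weak}
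B(u)(z)=\tilde g(z):=g(z)+\langle u_0,z(0)\rangle\quad(z\in X_T),
\end{equation}
where $B(w)(z):=-(Dz)(w)+A(w)(z)$ is defined for every $w\in Y$.

\begin{definition}\label{def:frame}
For $\mu$ in a countable set, let $\psi_\mu\in L_\infty(I;V)\cap W^1_\infty(I;V')$, and let $\lambda_\mu>0$ with $\lambda_\mu,\lambda_\mu^{-1}\in L_\infty(I)$. Let $\bY$ be the Hilbert space of sequences $\bv=(v_\mu)\subset L_2(I)$ with
$$
\|\bv\|_{\bY}^2:=\sum_\mu\int_I\lambda_\mu v_\mu^2\,dt<\infty.
$$
We call $(\psi_\mu,\lambda_\mu)_\mu$ a \emph{frame adapted to $D$} when
$$
(Sv)_\mu(t):=\langle v(t),\psi_\mu(t)\rangle,\qquad E\bv:=\sum_\mu v_\mu\psi_\mu,\qquad M\bv:=\sum_\mu v_\mu D\psi_\mu
$$
define operators $S\in\cL(Y,\bY)$, $E\in\cL(\bY,Y)$, $M\in\cL(\bY,Y')$ with
\begin{equation}\label{ES}
ES=\identity,\qquad MS=0.
\end{equation}
\end{definition}

When $A_a=0$ and $V\hookrightarrow H$ is compact, the eigenpairs of the Riesz map of $V$ are an example, with $M=0$. In general, the bound on $M$ says that the $\psi_\mu$ are nearly transported by $D$.

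Given such a frame, we fix constants
\begin{equation}\label{constants}
\Lambda\geq\|M\|+\beta\|E\|,\qquad R:=4\Lambda^2/\alpha,\qquad\Lambda_1:=R\|S\|+\Lambda.
\end{equation}
For $\bp\in\bY$, we define $G\bp:=\bz$ by the uncoupled scalar problems
\begin{equation}\label{filter}
-z_\mu'=R\lambda_\mu(p_\mu-z_\mu)\ \text{ on }I,\qquad z_\mu(T)=0.
\end{equation}

\begin{lemma}\label{lem:filter}
It holds that $EG\in\cL(\bY,X_T)$. With $\bz:=G\bp$ and $\bq:=\bp-\bz$,
\begin{gather}
\|\bq\|_{\bY}^2\leq\langle\bq,\bp\rangle_{\bY},\qquad\|\bq\|_{\bY}^2+\|\bz\|_{\bY}^2\leq\|\bp\|_{\bY}^2,\label{diss}\\
-(DE\bz)(w)=R\langle\bq,Sw\rangle_{\bY}-(M\bz)(w)\quad(w\in Y).\label{DEz}
\end{gather}
\end{lemma}

\begin{proof}
First let $\bp$ have finitely many nonzero entries. Multiplying \eqref{filter} by $z_\mu$ gives $R\langle\bq,\bz\rangle_{\bY}=\frac12\sum_\mu z_\mu(0)^2\geq0$, which implies \eqref{diss}. We have $E\bz\in X_T$, and \eqref{DEz} follows from \eqref{filter} and $D(z_\mu\psi_\mu)=z_\mu'\psi_\mu+z_\mu D\psi_\mu$. These relations bound $\|E\bz\|_Y$ and $\|DE\bz\|_{Y'}$, and hence the $X$-norm of $E\bz$, by a multiple of $\|\bp\|_{\bY}$. The general case follows by density.
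\end{proof}

\begin{theorem}\label{thm:coercive}
Let $w_1,w_2\in Y$, $v:=w_1-w_2$, and $\bp\in\bY$. Then
\begin{equation}\label{upper}
|(B(w_1)-B(w_2))(EG\bp)|\leq\Lambda_1\|v\|_Y\|\bp\|_{\bY}.
\end{equation}
If $\|Sv-\bp\|_{\bY}\leq\frac{\alpha}{4\Lambda}\|v\|_Y$, then also
\begin{equation}\label{lower}
(B(w_1)-B(w_2))(EG\bp)\geq\tfrac\alpha2\|v\|_Y^2.
\end{equation}
\end{theorem}

\begin{proof}
The linear functional
$$
L(\bv):=(A(w_1)-A(w_2))(E\bv)-(M\bv)(v)
$$
on $\bY$ has norm at most $\Lambda\|v\|_Y$. By \eqref{ES} and \eqref{mono}, it satisfies $L(Sv)\geq\alpha\|v\|_Y^2$. With $\bz$ and $\bq$ from Lemma~\ref{lem:filter},
$$
(B(w_1)-B(w_2))(E\bz)=R\langle\bq,Sv\rangle_{\bY}+L(\bz),
$$
so that \eqref{upper} follows from \eqref{diss}.

Now put $\mathbf r:=Sv-\bp$, so that $\bz=Sv-\mathbf r-\bq$, and suppose that $\|\mathbf r\|_{\bY}\leq\frac{\alpha}{4\Lambda}\|v\|_Y=\frac\Lambda R\|v\|_Y$. Then by \eqref{diss},
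\begin{align*}
R\langle\bq,Sv\rangle_{\bY}+L(\bz)
&=R\langle\bq,\bp\rangle_{\bY}+R\langle\bq,\mathbf r\rangle_{\bY}+L(Sv)-L(\mathbf r)-L(\bq)\\
&\geq R\|\bq\|_{\bY}^2-2\Lambda\|\bq\|_{\bY}\|v\|_Y+\tfrac34\alpha\|v\|_Y^2\\
&\geq\big(\tfrac34\alpha-\tfrac{\Lambda^2}{R}\big)\|v\|_Y^2=\tfrac\alpha2\|v\|_Y^2.\qedhere
\end{align*}
\end{proof}

Taking $\bp=Sv$, we see that $u$ is the solution of the Lipschitz continuous and strongly monotone problem
\begin{equation}\label{coercive}
B(u)(EGSv)=\tilde g(EGSv)\quad(v\in Y),
\end{equation}
which is posed on $Y$ alone.

\section{Stable discretizations of the coercive formulation}\label{S3}
\subsection{Quasi-optimal Petrov-Galerkin approximations}
The Galerkin method for \eqref{coercive} is quasi-optimal for every closed subspace of $Y$, but its test functions are infinite sums. The tolerance in Theorem~\ref{thm:coercive} allows us to truncate them at a fixed relative accuracy. No consistency error arises, because the truncated functions are still in $X_T$.

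\begin{theorem}\label{thm:cea}
Let $U^\delta\subset Y$ and $\bY^\delta\subset\bY$ be closed subspaces, and let the orthogonal projector $P^\delta$ onto $\bY^\delta$ satisfy
\begin{equation}\label{cond}
\|(\identity-P^\delta)Sv\|_{\bY}\leq\frac{\alpha}{4\Lambda}\|v\|_Y\quad(v\in U^\delta).
\end{equation}
Then, with $\Theta^\delta:=EGP^\delta S$, there is a unique $u^\delta\in U^\delta$ such that
\begin{equation}\label{PG}
B(u^\delta)(\Theta^\delta v)=\tilde g(\Theta^\delta v)\quad(v\in U^\delta),
\end{equation}
and
$$
\|u-u^\delta\|_Y\leq\Big(1+\frac{2\Lambda_1\|S\|}{\alpha}\Big)\inf_{w\in U^\delta}\|u-w\|_Y.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:coercive}, the mapping $w\mapsto B(w)(\Theta^\delta\cdot)$ from $U^\delta$ to its dual is strongly monotone with constant $\alpha/2$, and Lipschitz continuous with constant $\Lambda_1\|S\|$. By Zarantonello's theorem \cite[\S25.4]{Zei90}, it is bijective. For $w\in U^\delta$ and $v:=u^\delta-w$, we have $\Theta^\delta v\in X_T$, so that \eqref{weak} and \eqref{PG} give
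\begin{align*}
\tfrac\alpha2\|v\|_Y^2&\leq(B(u^\delta)-B(w))(\Theta^\delta v)\\
&=(B(u)-B(w))(\Theta^\delta v)\leq\Lambda_1\|S\|\,\|u-w\|_Y\|v\|_Y.
\end{align*}
Now use $\|u-u^\delta\|_Y\leq\|u-w\|_Y+\|v\|_Y$.
\end{proof}

\begin{remark}\label{rem:solver}
Zarantonello's theorem is proved by showing that the damped Richardson iteration is a contraction. Applied to \eqref{PG}, and preconditioned with the $Y$-scalar product on $U^\delta$, this iteration thus converges at a rate that depends only on $\alpha$ and $\Lambda_1\|S\|$. The preconditioner is symmetric, and involves neither $\partial_t$ nor $A_a$.
\end{remark}

\subsection{An equivalent mixed system}
The test functions $\Theta^\delta v$ need not be formed. For $w\in Y$, let $\boldsymbol\theta(w)=(\theta_\mu)$ solve the scalar initial value problems
\begin{equation}\label{ode}
\begin{split}
\theta_\mu'+R\lambda_\mu\big(\theta_\mu-(Sw)_\mu\big)&=\langle g-A(w),\psi_\mu\rangle+\langle D\psi_\mu,w\rangle\quad\text{on }I,\\
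\theta_\mu(0)&=\langle u_0,\psi_\mu(0)\rangle.
\end{split}
\end{equation}

\begin{theorem}\label{thm:mixed}
The system \eqref{PG} is equivalent to
\begin{equation}\label{mixed}
\langle\boldsymbol\theta(u^\delta)-Su^\delta,P^\delta Sv\rangle_{\bY}=0\quad(v\in U^\delta).
\end{equation}
Furthermore, for every $w\in Y$,
\begin{equation}\label{apost}
\frac{\alpha}{2\|S\|}\|u-w\|_Y\leq R\|\boldsymbol\theta(w)-Sw\|_{\bY}\leq\Lambda_1\|u-w\|_Y.
\end{equation}
\end{theorem}

\begin{proof}
Let $z_\mu$ solve \eqref{filter}. Multiplying \eqref{ode} by $z_\mu$ and integrating by parts, we find
\begin{align*}
(\tilde g-B(w))(z_\mu\psi_\mu)&=\int_I(\theta_\mu-(Sw)_\mu)(-z_\mu'+R\lambda_\mu z_\mu)\,dt\\
&=R\int_I\lambda_\mu(\theta_\mu-(Sw)_\mu)p_\mu\,dt.
\end{align*}
So for $\bp$ with finitely many nonzero entries,
$$
(B(u)-B(w))(EG\bp)=R\langle\boldsymbol\theta(w)-Sw,\bp\rangle_{\bY}.
$$
With \eqref{upper} this gives the second inequality in \eqref{apost}, so that the identity extends to all $\bp\in\bY$. The choice $\bp=S(u-w)$ and \eqref{lower} give the first inequality, and $\bp=P^\delta Sv$ gives \eqref{mixed}.
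\end{proof}

\section{Realization of the frame and of the condition \eqref{cond}}\label{S4}
Let $\Omega\subset\R^d$ be a Lipschitz polytope, scaled to have diameter at most $1$, and let $Q:=I\times\Omega$, $\Sigma:=\bar I\times\partial\Omega$, $H:=L_2(\Omega)$, $V:=H^1_0(\Omega)$, and $\eps\in(0,1]$. We take
$$
D=\partial_t+b\cdot\nabla,\qquad b\in W^2_\infty(\R^{1+d})^d,\qquad\divv b=0.
$$
The flow may enter or leave through $m\geq0$ hyperplanes $\Gamma_i=\{\rho_i=0\}$, each of which contains a facet of $\Omega$. Here $\rho_i$ is affine, and $\bn_i:=-\nabla\rho_i$ is a unit vector. We assume that
\begin{equation}\label{geometry}
\begin{gathered}
\rho_i>0\text{ on }\Omega\ \ (1\leq i\leq m),\text{ and for }t\in I,\ b(t,\cdot)\text{ is tangential}\\
\text{to every facet of $\Omega$ that lies in none of the }\Gamma_i.
\end{gathered}
\end{equation}
The case $m=0$ is that of impermeable walls. The energy norm is defined by
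\begin{equation}\label{norm}
\|v\|_Y^2:=\int_Q\omega v^2+\eps|\nabla v|^2,\qquad\omega:=1+\sum_{i=1}^m\frac{|b\cdot\bn_i|}{\rho_i},
\end{equation}
so that for $m=0$ it is the norm in \eqref{cea}.

Let $\rho(x):=\dist(x,\R^d\setminus\Omega)$. On $\Omega$ we have $\rho\leq\rho_i$. Hardy's inequality \cite{Nec62} provides a $C_H\geq1$ with $\|v/\rho\|_{L_2(\Omega)}\leq C_H\|\nabla v\|_{L_2(\Omega)}$ for $v\in V$. Hence \eqref{norm} is finite on $Y$, and
\begin{equation}\label{density}
\|v\|_Y^2\eqsim\int_Q\cE(v),\qquad\cE(v):=(\omega+\eps\rho^{-2})v^2+\eps|\nabla v|^2.
\end{equation}

\subsection{Wavelets carried by the flow}\label{Sframe}
For integers $k\geq0$, we define on $\R^{1+d}$ the truncated weights
$$
\omega_k:=1+\sum_{i=1}^m\frac{|b\cdot\bn_i|}{\max(\rho_i,2^{-k})}.
$$
Since $b$ is Lipschitz continuous,
\begin{equation}\label{slow}
|\partial_t\log\omega_k|+|\nabla\log\omega_k|\lesssim2^k.
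\end{equation}
Moreover $\omega_k\leq\omega$ on $Q$, and $\omega_k\eqsim\omega$ wherever $\rho\gtrsim2^{-k}$.

\begin{lemma}\label{lem:pu}
There are $\chi_k\in C_0^\infty(\Omega)$, $k\geq0$, with $\sum_k\chi_k^2=1$ on $\Omega$, $2^k\rho\in[\frac18,9]$ on $\supp\chi_k$, and
$$
|\nabla\chi_k|\lesssim2^k,\qquad|\nabla^2\chi_k|\lesssim4^k,\qquad|b\cdot\nabla\chi_k|\lesssim\omega\quad\text{on }Q.
$$
\end{lemma}

\begin{proof}
We first show that $|b\cdot\nabla\rho|\lesssim\omega\rho$ a.e.\ on $Q$. Let $\rho$ be differentiable at $x\in\Omega$, and let $x^*\in\partial\Omega$ be nearest to $x$, so that $\nabla\rho(x)=(x-x^*)/\rho(x)$. If $x^*\in\Gamma_i$, then the ball with center $x$ and radius $\rho(x)$ touches $\Gamma_i$ from one side. Thus $\nabla\rho(x)=-\bn_i$ and $\rho(x)=\rho_i(x)$, and the claim holds. If $x^*$ lies in no $\Gamma_i$, then $b(t,x^*)$ is parallel to all facets that contain $x^*$. Near $x^*$, the polytope is therefore invariant under small translations along $\pm b(t,x^*)$. Since $x^*$ is nearest to $x$, we get $b(t,x^*)\cdot\nabla\rho(x)=0$, and so $|b(t,x)\cdot\nabla\rho(x)|\lesssim\rho(x)$.

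Let $\vartheta$ be smooth with values in $[0,1]$, supported in $[\frac14,8]$, and equal to $1$ on $[\frac12,4]$. Let $\tilde\chi_k$ be the mollification of $\vartheta(2^k\rho)$ with radius $2^{-k}/8$. It has the asserted support, satisfies the first two bounds, and equals $1$ where $2^k\rho\in[1,2]$. Taking suprema over the $x'$ with $|x-x'|\leq2^{-k}/8$ and $2^k\rho(x')\in[\frac14,8]$, we find
$$
|b\cdot\nabla\tilde\chi_k|(t,x)\lesssim2^k\operatorname*{ess\,sup}_{x'}|b(t,x)\cdot\nabla\rho(x')|\lesssim\sup_{x'}\omega_k(t,x')\lesssim\omega(t,x),
$$
where we used \eqref{slow}. Now take $\chi_k:=\tilde\chi_k(\sum_l\tilde\chi_l^2)^{-1/2}$.
\end{proof}

Fix $\zeta\in C_0^\infty(-1,1)$ with $\sum_{n\in\Z}\zeta(\cdot-n)^2=1$. For $j=(n,k)$, set
$$
\chi^j(t,x):=\zeta(t-n)\chi_k(x).
$$
The supports of these functions have bounded overlap, and on $Q$ we have $\sum_j(\chi^j)^2=1$ and $|D\chi^j|\lesssim\omega$.

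Let $\Phi_n(t,y):=(t,x(t))$, where $\dot x=b(t,x)$ and $x(n)=y$. For each $t$, the mapping $y\mapsto x(t)$ preserves volume, and $(Dv)\circ\Phi_n=\partial_t(v\circ\Phi_n)$. For $|t-n|\leq2$, the first and second derivatives of $\Phi_n$ and $\Phi_n^{-1}$ are bounded uniformly in $n$.

Let $\mathcal B_k$ be the orthonormal basis of $L_2(\R^d)$ that consists of the tensor product Daubechies scaling functions of level $k$ and wavelets of levels $\ell\geq k$, for a fixed family of class $C^2$ with at least two vanishing moments \cite{Dau92}. Our indices are the pairs $\mu=(j,\hat\psi)$ with $j=(n,k)$ and $\hat\psi\in\mathcal B_k$. We write $\ell$ for the level of $\hat\psi$, and $\Box_\mu$ for its supporting cube, which has side length $\eqsim2^{-\ell}$ and center $y_\mu$. We define
\begin{equation}\label{frame}
\psi_\mu:=\chi^j\cdot(\hat\psi\circ\Phi_n^{-1}),\qquad\lambda_\mu:=\omega_\mu+\eps4^\ell,\qquad\omega_\mu(t):=\omega_k(\Phi_n(t,y_\mu)),
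\end{equation}
where $\hat\psi$ is viewed as a function of $(t,y)$ that is constant in $t$. For $m=0$, simply $\lambda_\mu=1+\eps4^\ell$.

We need three properties of $\mathcal B_k$. Let $f\in L_2(\R^d)$ have coefficients $f_\mu$. First, for $|t-n|\leq2$,
\begin{equation}\label{W1}
\sum_{\hat\psi\in\mathcal B_k}\omega_\mu(t)f_\mu^2\eqsim\int_{\R^d}\omega_k(\Phi_n(t,y))f(y)^2\,dy.
\end{equation}
To see this, group the basis functions according to the dyadic cube of side $2^{-k}$ that contains $y_\mu$. Each group is orthonormal and is supported in a fixed dilate of its cube. These dilates have bounded overlap, and by \eqref{slow} the weight varies on each of them by a bounded factor. Second,
\begin{equation}\label{W2}
\|\nabla f\|_{L_2(\R^d)}^2\lesssim\sum_{\hat\psi\in\mathcal B_k}4^\ell f_\mu^2.
\end{equation}
Third, integration in one coordinate writes each wavelet as $\hat\psi=-2^{-\ell}\divv\Psi_\mu$, where $\Psi_\mu$ is supported in $\Box_\mu$ and has mean zero, and for fixed $j$ the $\Psi_\mu$ form a Bessel sequence in $L_2(\R^d)^d$. This and \eqref{W2} follow from the standard fact that the $L_2$-normalized dyadic dilates and translates of a compactly supported Lipschitz function with mean zero form a Bessel sequence \cite[Ch.~8]{MC97}.

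For a pair $F=(F_0,F_1)\in L_2(I\times\R^d)^{1+d}$ that vanishes for $|t-n|>2$, we define functions of $t$ by
$$
\pi^0_\mu F:=\int_{\R^d}F_0\hat\psi\,dy,\qquad
\pi^1_\mu F:=\begin{cases}2^k\pi^0_\mu F&\text{if $\hat\psi$ is a scaling function},\\ \int_{\R^d}F_1\cdot\Psi_\mu\,dy&\text{if $\hat\psi$ is a wavelet}.\end{cases}
$$
The first and third properties give
\begin{equation}\label{bessel}
\begin{split}
\sum_{\hat\psi\in\mathcal B_k}\int_I\omega_\mu(\pi^0_\mu F)^2&+\eps(\pi^1_\mu F)^2\,dt\\
&\lesssim\|F\|_j^2:=\int_{I\times\R^d}(\omega_k\circ\Phi_n+\eps4^k)F_0^2+\eps|F_1|^2.
\end{split}
\end{equation}
With $v\in Y$ we associate $\hat v^j:=(\chi^jv)\circ\Phi_n$ and $F^j:=(\hat v^j,\nabla\hat v^j)$. Then
\begin{equation}\label{coeff}
\pi^0_\mu F^j=(Sv)_\mu,\qquad\pi^1_\mu F^j=2^\ell(Sv)_\mu.
\end{equation}
Lemma~\ref{lem:pu} and the bounded overlap show that for every measurable $Q'\subset Q$,
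\begin{equation}\label{local}
\sum_j\|(1_{Q'}\circ\Phi_n)F^j\|_j^2\lesssim\int_{Q'}\cE(v).
\end{equation}

\begin{theorem}\label{thm:frame}
The collection \eqref{frame} is a frame adapted to $D$, and $\|S\|+\|E\|+\|M\|\lesssim1$.
\end{theorem}

\begin{proof}
The bound for $S$ follows from \eqref{bessel}--\eqref{local} and \eqref{density}. For $\bv\in\bY$, let $f^j:=(\sum_{\hat\psi\in\mathcal B_k}v_\mu\hat\psi)\circ\Phi_n^{-1}$. By \eqref{W1}, \eqref{W2}, and $\ell\geq k$,
$$
\sum_j\int_{Q\cap\supp\chi^j}(\omega+\eps4^k)(f^j)^2+\eps|\nabla f^j|^2\lesssim\|\bv\|_{\bY}^2.
$$
Since $D(\hat\psi\circ\Phi_n^{-1})=0$, we have
$$
E\bv=\sum_j\chi^jf^j,\qquad M\bv=\sum_j(D\chi^j)f^j.
$$
The bounded overlap, together with $|\nabla\chi^j|\lesssim2^k$ and $|D\chi^j|\lesssim\omega$, gives $\|E\bv\|_Y\lesssim\|\bv\|_{\bY}$ and $\|M\bv\|_{Y'}\leq\|\omega^{-1/2}M\bv\|_{L_2(Q)}\lesssim\|\bv\|_{\bY}$. Finally, for $\bv=Sv$ we have $f^j=\chi^jv$, because $\mathcal B_k$ is an orthonormal basis. So \eqref{ES} follows from $\sum_j(\chi^j)^2=1$ and its consequence $\sum_j\chi^jD\chi^j=0$.
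\end{proof}

\subsection{Finite element trial spaces}\label{Smesh}
Let $\tria$ be a finite partition of $\bar Q$ into closed convex polytopes. To $K\in\tria$ belong a temporal size $\tau_K$ and a spatial size $h_K$, and $\dist_K$ denotes the distance induced by the norm $(t^2/\tau_K^2+|x|^2/h_K^2)^{1/2}$. For a constant $\sigma\in(0,1]$, we assume the following for all $K\in\tria$.
\begin{enumerate}
\item[(M1)] W.r.t.~$\dist_K$, the element $K$ has diameter at most $1$, and it contains a ball with radius $\sigma$, whose center we call $(t_K,x_K)$.
\item[(M2)] For $(t,x)\in K$, it holds that $\rho(x)\geq\sigma h_K\min(1,\dist_K((t,x),K\cap\Sigma))$, where the minimum is $1$ when $K\cap\Sigma=\emptyset$.
\item[(M3)] It holds that $\sigma\tau_K\leq h_K$ if $b\neq0$, and $\sigma\tau_K\leq1$ if $b=0$.
\end{enumerate}
In particular $h_K,\tau_K\lesssim1$. No conformity or grading is asked for, and $\tau_K$ can be arbitrarily small.

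\begin{remark}\label{rem:meshes}
Conditions (M1) and (M2) hold for conforming, shape regular simplicial partitions of $Q$. They also hold for time slabs of any lengths that carry unrelated conforming, shape regular triangulations of $\Omega$. To verify (M2) in the first case, let $x^*\in\partial\Omega$ be nearest to $x$, and take a subsimplex in $\Sigma$ that contains $(t,x^*)$. The hat functions of those vertices of $K$ that do not belong to this subsimplex vanish at $(t,x^*)$, so that their values at $(t,x)$ are $\lesssim\rho(x)/h_K$. In the second case, apply this argument in $\Omega$.

Condition (M3) does not restrict the time steps of the trial space. Longer prisms can be subdivided without changing that space, which affects only the count \eqref{dim} below.
\end{remark}

For a fixed degree $r$, let $W^\delta$ be any subspace of
$$
\{w\in Y\colon w|_K\text{ is a polynomial of degree at most }r\ \ (K\in\tria)\}.
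$$
In preparation for Sect.~\ref{S5}, we verify \eqref{cond} for $U^\delta:=\phi W^\delta$, where
\begin{equation}\label{weight}
\phi(t,x):=e^{-s_0t}\prod_{i=1}^m(\rho_i(x)+\eps)^{s_i},\qquad s_0\geq0,\qquad\sum_{\{i\colon s_i<0\}}|s_i|\leq\tfrac14.
\end{equation}
The choice $\phi=1$ is included. From here on, constants may depend on $\sigma$, $r$, and $s_0,\ldots,s_m$.

On $K$, we set $\xi_K:=\dist_K(\cdot,\partial K)$ and $K^\gamma:=\{\xi_K\geq\gamma\}$. For $w\in W^\delta$, we put
\begin{align*}
\varpi_K&:=(\omega+\eps\rho^{-2})(t_K,x_K),\\
\nu_K^2&:=\phi(t_K,x_K)^2\big(\varpi_K\|w\|_{L_\infty(K)}^2+\eps\|\nabla w\|_{L_\infty(K)}^2\big).
\end{align*}

\begin{lemma}\label{lem:cell}
Let $\gamma>0$. On $K^\gamma$, each of $\rho$, $\omega$, and $\phi$ is equivalent to its value at $(t_K,x_K)$, with constants that depend on $\gamma$. For $v=\phi w\in U^\delta$, and with constants independent of $\gamma$,
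\begin{equation}\label{strip}
\sum_{K\in\tria}|K|\nu_K^2\lesssim\|v\|_Y^2,\qquad\int_{K\setminus K^\gamma}\cE(v)\lesssim\gamma^{1/2}|K|\nu_K^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $K\subset\bar Q$, we have $\rho\geq\xi_Kh_K$ on $K$. Let $(t,x)$ and $(t',x')$ be interior points of $K$, and let $\tilde\rho\in\{\rho,\rho_i,\rho_i+\eps\}$. From $|x-x'|\leq h_K$, $\tilde\rho\geq\rho$, and $|b(t,x)-b(t',x')|\lesssim h_K$ by (M3), we get
\begin{equation}\label{twopoint}
\tilde\rho(x')\leq\Big(1+\frac{h_K}{\rho(x)}\Big)\tilde\rho(x),\qquad\omega(t,x)\lesssim\Big(1+\frac{h_K}{\rho(x)}\Big)\omega(t',x').
\end{equation}
This proves the first statement. With \eqref{weight}, it also gives $\phi^2\lesssim\xi_K^{-1/2}\phi(t_K,x_K)^2$ on $K$.

Because $|\nabla\phi|\lesssim\phi/\rho$, we have $\cE(v)\eqsim\phi^2\cE(w)$ pointwise. The equivalence of norms for polynomials, applied on the ball with radius $\sigma/2$ around $(t_K,x_K)$, gives $|K|\nu_K^2\lesssim\int_K\cE(v)$. Summing over $K$ yields the first estimate in \eqref{strip}.

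From $|w|\leq\|\nabla w\|_{L_\infty(Q)}\rho$ a.e., it follows that the polynomial $w|_K$ vanishes on $K\cap\Sigma$. Its Lipschitz constant w.r.t.~$\dist_K$ is $\lesssim\|w\|_{L_\infty(K)}$, so that by (M2),
$$
|w|\lesssim\|w\|_{L_\infty(K)}\min(1,\rho/h_K)\quad\text{on }K.
$$
Together with \eqref{twopoint}, this shows that $(\omega+\eps\rho^{-2})w^2\lesssim\varpi_K\|w\|_{L_\infty(K)}^2$, and thus that $\cE(v)\lesssim\xi_K^{-1/2}\nu_K^2$ on $K$. For $\gamma<\sigma$, convexity implies that $K^\gamma$ contains the image of $K$ under the homothety with center $(t_K,x_K)$ and ratio $1-\gamma/\sigma$. Hence $|K\setminus K^\gamma|\lesssim\gamma|K|$ for all $\gamma>0$, and integration gives the second estimate.
\end{proof}

\subsection{The space $\bY^\delta$}\label{Stest}
Let $0=t_0<\cdots<t_{N_t}=T$ be such that each element lies in one of the slabs $[t_{l-1},t_l]\times\bar\Omega$. The choice $N_t=1$ is always possible. Let $\kappa\in(0,\sigma]$. For $K\in\tria$, let $\mathcal J_K$ consist of the dyadic subintervals of the time interval of its slab that have length in $(\frac12\kappa\tau_K,\kappa\tau_K]$ and overlap the time range of $K$. For each $\mu$, consider the tube
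$$
Q_\mu:=\Phi_n(\bar I\times\Box_\mu)\cap\supp\chi^j.
$$
We define
\begin{equation}\label{Ydelta}
\begin{gathered}
Z_\mu:=\Span\{1_J\colon J\in\mathcal J_K,\ K\in\tria,\ K\cap Q_\mu\neq\emptyset,\ \kappa h_K\leq2^{-\ell}\},\\
\bY^\delta:=\{\bv\colon v_\mu\in Z_\mu\text{ for all }\mu\}.
\end{gathered}
\end{equation}
So a wavelet is retained only during the times at which it meets an element that is not much wider than itself.

\begin{theorem}\label{thm:approx}
For every $\eta>0$ there is a $\kappa>0$, independent of $\eps$, $T$ and $\tria$, such that
$$
\|(\identity-P^\delta)Sv\|_{\bY}\leq\eta\|v\|_Y\quad(v\in U^\delta).
$$
With a constant that depends on $\kappa$, it holds that
\begin{equation}\label{dim}
\dim\bY^\delta\lesssim\sum_{K\in\tria}(1+|\log h_K|).
\end{equation}
\end{theorem}

\begin{proof}
We start with \eqref{dim}. Fix $K$, and consider the $\mu$ to which it contributes in \eqref{Ydelta}. There are ${\mathcal O}(1)$ possible values of $n$. There are ${\mathcal O}(1+|\log\kappa|)$ possible values of $k$, since $2^{-k}\geq\kappa h_K$, and $2^{-k}\eqsim\rho$ somewhere on $K$. By (M3), the set of $y$ for which $\Phi_n(\cdot,y)$ meets $K$ has diameter $\lesssim h_K$. So each level $\ell\geq0$ with $2^{-\ell}\geq\kappa h_K$ contributes ${\mathcal O}(\kappa^{-d})$ functions $\hat\psi$. Since $\#\mathcal J_K\lesssim\kappa^{-1}$, we obtain \eqref{dim}.

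Let $\Pi_\mu$ be the $L_2(I)$-orthogonal projector onto $Z_\mu$. Any two of the intervals that generate $Z_\mu$ are nested or do not overlap. So $\Pi_\mu$ vanishes outside their union, and inside it averages over disjoint sets, each of which is contained in one such interval $J$. If $b=0$, then $\omega_\mu=1$. Otherwise $|J|\leq\kappa h_K/\sigma\leq2^{-k}/\sigma$, so that by \eqref{slow}, $\omega_\mu$ varies on $J$ by a bounded factor. Hence $\Pi_\mu$ is bounded in the $\omega_\mu$-weighted $L_2(I)$-norm, uniformly in $\mu$ and $\kappa$. For families $\mathcal F=(\mathcal F^j)_j$ of pairs as in Sect.~\ref{Sframe}, we introduce the seminorm
$$
[\mathcal F]^2:=\sum_\mu\int_I\omega_\mu\big|(\identity-\Pi_\mu)\pi^0_\mu\mathcal F^j\big|^2+\eps\big|(\identity-\Pi_\mu)\pi^1_\mu\mathcal F^j\big|^2\,dt.
$$
From \eqref{bessel} we get
\begin{equation}\label{seminorm}
[\mathcal F]^2\lesssim\sum_j\|\mathcal F^j\|_j^2.
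\end{equation}
Let $v=\phi w\in U^\delta$, and let $F=(F^j)_j$ be its associated family. By \eqref{coeff}, we have $\|(\identity-P^\delta)Sv\|_{\bY}\leq[F]$. We split $F$ into three parts. Below, $\gamma\in(0,1)$ will be chosen later, $C_\gamma$ denotes constants that may depend on $\gamma$ but not on $\kappa$, and $\kappa\leq c\gamma$ for a sufficiently small constant $c>0$.

\emph{Step 1: removing a strip along the element boundaries.} Let $\eta_K:=\min(1,\max(0,\xi_K/\gamma-1))$ on $K$, and $\eta_K:=0$ elsewhere. Set $F^{j,K}:=(\eta_K\circ\Phi_n)F^j$. By \eqref{seminorm}, \eqref{local}, and \eqref{strip},
\begin{equation}\label{step1}
\Big[\Big(F^j-\sum_KF^{j,K}\Big)_j\Big]^2\lesssim\sum_K\int_{K\setminus K^{2\gamma}}\cE(v)\lesssim\gamma^{1/2}\|v\|_Y^2.
\end{equation}

We claim that $F^{j,K}$ is Lipschitz continuous on $\R^{1+d}$ with constant $C_\gamma\nu_K$, when its arguments are measured with $\dist_K$, and its values with
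$$
|(F_0,F_1)|_K^2:=\varpi_KF_0^2+\eps|F_1|^2.
$$
Indeed, on $K$ the pair $F^j\circ\Phi_n^{-1}$ equals
$$
\big(\chi^j\phi w,\ \mathsf J^\top(\chi^j\phi\nabla w+w\nabla(\chi^j\phi))\big),
$$
where $\mathsf J$ is the spatial Jacobian matrix of the flow. By (M3), $\Phi_n$ is uniformly bi-Lipschitz w.r.t.~$\dist_K$. On the convex set $K^\gamma$ we have $h_K\leq\rho/\gamma$. There, by Lemmas~\ref{lem:pu} and~\ref{lem:cell} and the inverse inequality for polynomials, the supremum and the $\dist_K$-Lipschitz constant of each of
$$
\eta_K,\quad\mathsf J,\quad\frac{\chi^j\phi}{\phi(t_K,x_K)},\quad\frac{\rho(x_K)\nabla(\chi^j\phi)}{\phi(t_K,x_K)},\quad\frac{w}{\|w\|_{L_\infty(K)}},\quad\frac{\nabla w}{\|\nabla w\|_{L_\infty(K)}}
$$
are at most $C_\gamma$, with $0/0:=0$. Since $\eps\rho(x_K)^{-2}\leq\varpi_K$, and $\eta_K$ vanishes outside $K^\gamma$, the claim follows.

For later use, we set
$$
\hat K^j:=\Phi_n^{-1}\big(\{(t,x)\in K^{\gamma/2}\colon|t-n|\leq2,\ 2^k\rho(x)\in[\tfrac1{16},18]\}\big).
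$$
Because $\rho\geq\gamma h_K$ on $K^\gamma$, for any fixed $C_0$ and $c$ small enough, $\hat K^j$ contains all points within $\dist_K$-distance $C_0\kappa$ of $\supp F^{j,K}$. For fixed $j$, the $\hat K^j$ are disjoint, and
\begin{equation}\label{hatK}
\sum_j|\hat K^j|\lesssim|K|,\qquad\omega_k\circ\Phi_n+\eps4^k\leq C_\gamma\varpi_K\ \text{ on }\hat K^j.
\end{equation}

\emph{Step 2: averaging in time.} Let $\bar F^{j,K}$ be obtained from $F^{j,K}$ by averaging, for fixed $y$, over each $J\in\mathcal J_K$. It vanishes outside $\hat K^j$, it has the same Lipschitz bound in $y$ as $F^{j,K}$, and $|F^{j,K}-\bar F^{j,K}|_K\leq C_\gamma\kappa\nu_K$. So by \eqref{seminorm}, \eqref{hatK}, and \eqref{strip},
\begin{equation}\label{step2}
\Big[\Big(\sum_K(F^{j,K}-\bar F^{j,K})\Big)_j\Big]^2\leq C_\gamma\kappa^2\sum_K|K|\nu_K^2\leq C_\gamma\kappa^2\|v\|_Y^2.
\end{equation}

\emph{Step 3: the omitted wavelets.} If $\kappa h_K\leq2^{-\ell}$, then $\pi^0_\mu\bar F^{j,K}$ and $\pi^1_\mu\bar F^{j,K}$ belong to $Z_\mu$. Indeed, they are constant on each $J\in\mathcal J_K$, vanish outside these intervals, and vanish altogether unless $K$ meets $Q_\mu$. These terms do not contribute to the seminorm.

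Now let $2^{-\ell}<\kappa h_K$, and let $t$ be such that $\bar F^{j,K}(t,\cdot)$ does not vanish on $\Box_\mu$. Then $\{t\}\times\Box_\mu\subset\hat K^j$, so that for given $\mu$ and $t$ there is at most one such $K$. Furthermore $2^{-k}\gtrsim\gamma h_K$, so that $\ell>k$ when $c$ is small. Hence $\hat\psi$ is a wavelet, and both $\hat\psi$ and $\Psi_\mu$ have mean zero. The Lipschitz bound and \eqref{hatK} give
$$
\omega_\mu(t)\big|\pi^0_\mu\bar F^{j,K}(t)\big|^2+\eps\big|\pi^1_\mu\bar F^{j,K}(t)\big|^2\leq C_\gamma\nu_K^2\Big(\frac{2^{-\ell}}{h_K}\Big)^2|\Box_\mu|.
$$
The cubes of one level have bounded overlap. Summing over them and integrating over $t$ therefore replaces $|\Box_\mu|$ by a multiple of $|\hat K^j|$. The sum over the levels with $2^{-\ell}<\kappa h_K$ is geometric. Using the boundedness of $\Pi_\mu$, we arrive at
\begin{equation}\label{step3}
\Big[\Big(\sum_K\bar F^{j,K}\Big)_j\Big]^2\leq C_\gamma\kappa^2\sum_K\sum_j|\hat K^j|\nu_K^2\leq C_\gamma\kappa^2\|v\|_Y^2.
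\end{equation}

Together, \eqref{step1}, \eqref{step2}, and \eqref{step3} show that $[F]^2\lesssim(\gamma^{1/2}+C_\gamma\kappa^2)\|v\|_Y^2$. It remains to choose first $\gamma$, and then $\kappa$.
\end{proof}

\section{Convection-diffusion equations}\label{S5}
\subsection{Robust quasi-optimality}
With $\Omega$ and $b$ as in Sect.~\ref{S4}, and for $f\in L_2(I;H^{-1}(\Omega))$ and $u_0\in L_2(\Omega)$, we consider the problem of finding $u\in X$ with
\begin{equation}\label{pde}
\partial_tu+b\cdot\nabla u-\eps\divv a(t,x,\nabla u)+c(t,x,u)=f,\qquad u(0)=u_0.
\end{equation}
The functions $a$ and $c$ are measurable in $(t,x)$. In their last argument, they vanish at zero and are Lipschitz continuous with constants $a_1$ and $c_1$, and $a$ is strongly monotone with constant $a_0>0$.

When $m>0$, we assume that each $\Gamma_i$ is an inflow or an outflow boundary. That is, on $I\times(\bar\Omega\cap\Gamma_i)$ either $b\cdot\bn_i\leq0$ throughout or $b\cdot\bn_i\geq0$ throughout. We fix exponents $s_i<0$ for inflow and $s_i>0$ for outflow such that
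\begin{equation}\label{small}
\varsigma:=C_H\sum_{i=1}^m|s_i|\leq\frac{a_0}{4a_1}.
\end{equation}
With $\phi$ from \eqref{weight}, we set
$$
\tn w\tn_\phi^2:=\int_Q\phi^2\big(\omega^\eps w^2+\eps|\nabla w|^2\big),\qquad\omega^\eps:=1+\sum_{i=1}^m\frac{|b\cdot\bn_i|}{\rho_i+\eps}.
$$
The function $\phi u$ solves \eqref{ivp} with data $\phi f$ and $\phi(0,\cdot)u_0$, and with
\begin{equation}\label{A}
A(v)(z):=\int_Q-\frac{D\phi}{\phi}vz+\eps\,a\big(\cdot,\nabla\tfrac v\phi\big)\cdot\nabla(\phi z)+c\big(\cdot,\tfrac v\phi\big)\phi z.
\end{equation}
We define $u^\delta\in W^\delta$ by requiring that $\phi u^\delta$ solves the corresponding system \eqref{PG}, with $U^\delta=\phi W^\delta$, the frame \eqref{frame}, and the space \eqref{Ydelta}.

\begin{theorem}\label{thm:main}
There are constants $s_0$, $R$, $\kappa$, and $C$, which depend only on $\Omega$, $b$, $a_0$, $a_1$, $c_1$, $s_1,\ldots,s_m$, $\sigma$, and $r$, such that the following holds. For all $\eps\in(0,1]$, all $T>0$, all data, all partitions satisfying {\rm(M1)--(M3)}, and all trial spaces $W^\delta$ as in Sect.~\ref{Smesh}, the approximation $u^\delta$ exists uniquely, and
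\begin{equation}\label{main}
\tn u-u^\delta\tn_\phi\leq C\inf_{w\in W^\delta}\tn u-w\tn_\phi.
\end{equation}
The test functions belong to the space $\phi EG\bY^\delta$, whose dimension is bounded by \eqref{dim}. In particular, for impermeable walls and fixed $T$, the estimate \eqref{cea} holds uniformly in $\eps$ and the mesh.
\end{theorem}

\begin{proof}
We have $|\nabla\phi|/\phi\leq\sum_{i\geq1}|s_i|/\rho$, so that by Hardy's inequality
\begin{equation}\label{hardy}
\|v\nabla\phi/\phi\|\leq\varsigma\|\nabla v\|\quad(v\in Y),
\end{equation}
where $\|\cdot\|$ is the $L_2(Q)$-norm, and $\varsigma\leq\frac14$. Also $0\leq\omega-\omega^\eps\lesssim\eps\rho^{-2}$. It follows that
\begin{equation}\label{equiv}
\|v\|_Y^2\eqsim\int_Q\omega^\eps v^2+\eps|\nabla v|^2,\qquad\|\phi w\|_Y\eqsim\tn w\tn_\phi.
\end{equation}

We verify \eqref{mono} for \eqref{A} with $\alpha\gtrsim1$ and $\beta\lesssim1$. The bound on $\beta$ follows from \eqref{hardy} and $|D\phi|/\phi\lesssim\omega$. Since $\Omega$ is a polytope, we have $\dist(x,\bar\Omega\cap\Gamma_i)\lesssim\rho_i(x)$ on $\Omega$. So the sign condition and the Lipschitz continuity of $b$ give $s_i\,b\cdot\bn_i\geq|s_i||b\cdot\bn_i|-C_1\rho_i$ on $Q$, for some constant $C_1$. With $s_0:=mC_1+c_1+1$, we get
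\begin{equation}\label{reaction}
-\frac{D\phi}{\phi}-c_1=s_0-c_1+\sum_{i=1}^m\frac{s_i\,b\cdot\bn_i}{\rho_i+\eps}\geq1+\sum_{i=1}^m\frac{|s_i||b\cdot\bn_i|}{\rho_i+\eps}\gtrsim\omega^\eps.
\end{equation}
Let $v=v_1-v_2$, and put $\mathbf g:=\phi\nabla(v/\phi)=\nabla v-v\nabla\phi/\phi$. Then $\nabla(\phi v)=\phi\,(\mathbf g+2v\nabla\phi/\phi)$. By \eqref{hardy} and \eqref{small}, we have $\|\mathbf g\|\geq\frac34\|\nabla v\|$, and
\begin{align*}
\int_Q\big(a(\cdot,\nabla\tfrac{v_1}\phi)-a(\cdot,\nabla\tfrac{v_2}\phi)\big)\cdot\nabla(\phi v)
&\geq\|\mathbf g\|\big(a_0\|\mathbf g\|-2a_1\varsigma\|\nabla v\|\big)\\
&\geq\tfrac3{16}a_0\|\nabla v\|^2.
\end{align*}
Together with \eqref{reaction} and \eqref{equiv}, this shows that $\alpha\gtrsim1$.

By Theorem~\ref{thm:frame}, the constants in \eqref{constants} can be taken independent of $\eps$ and $T$. Theorem~\ref{thm:approx} with $\eta=\alpha/(4\Lambda)$ provides a $\kappa$ for which \eqref{cond} holds. Now \eqref{main} follows from Theorem~\ref{thm:cea} and \eqref{equiv}. For $m=0$, we have $\omega^\eps=1$ and $\phi=e^{-s_0t}$.
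\end{proof}

\begin{remark}[Long times]\label{rem:long}
Let $m=0$. If $c$ is strongly increasing in $u$, then \eqref{mono} holds with $s_0=0$, so that \eqref{cea} is valid uniformly in $T$. By Friedrichs' inequality, the same is true when $c$ is nondecreasing and $\eps=1$. If $c$ is nondecreasing, $\eps$ is arbitrary, and $T\geq1$, then $s_0=1/T$ gives $\alpha\gtrsim1/T$. With $\kappa$ chosen depending on $T$, we obtain \eqref{cea} with $C\lesssim T^2$. No exponential growth arises, because characteristics are followed only over bounded time intervals.
\end{remark}

\begin{remark}[The weights]
At an outflow boundary where $b\cdot\bn_i\eqsim1$, a layer of height $1$ and width $\eps$ has energy norm $\eqsim1$, whereas its weighted norm is ${\mathcal O}(\eps^{s_i})$. For \eqref{model} on a box, \eqref{small} can be replaced by $0<s_i<\frac12$ on the outflow faces and the condition in \eqref{weight} on the inflow faces. Indeed, $\int_Q\nabla(v/\phi)\cdot\nabla(\phi v)=\|\nabla v\|^2-\|v\nabla\phi/\phi\|^2$. Hardy's inequality on an interval, applied in each coordinate direction, bounds the last term by $\varsigma'\|\nabla v\|^2+C\|v\|^2$ for some $\varsigma'<1$. The term $C\|v\|^2$ is absorbed by increasing $s_0$.
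\end{remark}

Combining Theorem~\ref{thm:main} with the Scott-Zhang interpolation estimate \cite{SZ90} gives the following result.

\begin{corollary}[Optimal order]
Let $m=0$, and fix $T$. Let $W^\delta$ be the Lagrange space of degree $r\geq1$, with zero values on $\Sigma$, w.r.t.~a conforming, shape regular simplicial partition of $Q$. Then, uniformly in $\eps\in(0,1]$, and with $h$ the maximal element diameter,
$$
\|u-u^\delta\|_{L_2(Q)}+\eps^{1/2}\|\nabla(u-u^\delta)\|_{L_2(Q)}\lesssim(h^{r+1}+\eps^{1/2}h^r)|u|_{H^{r+1}(Q)}.
$$
\end{corollary}

\subsection{Time marching}
Functions in $Y$ need not be continuous in time. So, other than in \cite{SW21a}, the spatial spaces on consecutive slabs do not have to share any function.

\begin{corollary}[Arbitrary mesh changes]
Let $W^\delta=\bigoplus_lW_l^\delta$, where the functions in $W_l^\delta$ vanish outside $[t_{l-1},t_l]\times\bar\Omega$. Then $u^\delta$ can be computed slab by slab, forward in time. In particular, for the heat equation, arbitrary time steps, and arbitrary conforming and uniformly shape regular triangulations on the slabs, this time marching scheme satisfies
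$$
\|\nabla(u-u^\delta)\|_{L_2(Q)}\lesssim\inf_{w\in W^\delta}\|\nabla(u-w)\|_{L_2(Q)}.
$$
\end{corollary}

\begin{proof}
Each interval in \eqref{Ydelta} lies in one slab. So for $v\in\phi W_l^\delta$, the sequence $P^\delta Sv$ vanishes outside $[t_{l-1},t_l]$. By \eqref{ode}, the restriction of $\boldsymbol\theta(\phi u^\delta)$ to this interval is determined by its value at $t_{l-1}$, the data, and the restriction of $u^\delta$ to the slab. Hence \eqref{mixed} is block lower triangular. By \eqref{lower}, each diagonal block is strongly monotone, and so uniquely solvable. The estimate follows from Theorem~\ref{thm:main}, Remarks~\ref{rem:meshes} and~\ref{rem:long}, and Friedrichs' inequality.
\end{proof}

In contrast to classical time marching, what is passed to the next slab is the collection of values $\theta_\mu(t_l)$ for those $\mu$ that are still needed. They record the part of the solution that the current mesh cannot represent.

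\begin{remark}[Cost]
Suppose that $h_K\eqsim h$ for all $K$, and that the $\tau_K$ are comparable within each slab. Then only wavelets with $2^{-\ell}\gtrsim h$ occur, and each element meets ${\mathcal O}(1+|\log h|)$ of their tubes. One evaluation of the residual of \eqref{mixed} thus requires ${\mathcal O}(\#\tria\,(1+|\log h|))$ integrals, each over a part of one element. By Remark~\ref{rem:solver}, a number of such evaluations and of applications of the preconditioner that is independent of $\eps$ and the mesh halves the algebraic error. On strongly graded meshes \eqref{dim} still holds, but a thin tube can cross many elements, and we claim no bound of this kind on the work.
\end{remark}

\section{Conclusion}\label{S6}
A parabolic equation that admits an adapted frame has a formulation that is coercive in its energy norm, whatever the size of the skew-symmetric part of the operator. For convection-diffusion equations, wavelets carried by the flow provide such a frame, and a nearly linear number of them suffices for a given finite element space. The resulting method satisfies C\'ea's lemma uniformly in the diffusion parameter and the mesh.

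The results have limitations. Characteristics and integrals are taken to be exact, the parameter $\kappa$ has not been quantified, and no numerical experiments have been performed. For flows that cross the boundary, the estimate holds in a weighted norm and under \eqref{geometry}. The unweighted estimate in that case remains open, as do facets on which the normal velocity changes sign and permeable obstacles.

\end{document}
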